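# A shorter induction for extending matchings in hypercubes to long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fink and Mütze proved that every matching of the hypercube $Q_d$, $d\ge2$, lies on a cycle through at least two thirds of the vertices. Their proof combines an induction with many cases and two computer searches. We give a much shorter induction step, and we replace the search in dimensions $d\le4$ by a counting argument. We do not remove the other search: their verification for $Q_5$ remains the base case. This note therefore simplifies their proof, but falls short of an independent one.

## 1. Introduction

The *hypercube* $Q_d$ is the graph on the subsets of $[d]=\{1,\dots,d\}$ in which two sets are adjacent if their symmetric difference has one element. Ruskey and Savage [7] asked whether each of its matchings is contained in a Hamilton cycle. This question is still open (see [6]).

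Fink answered it for perfect matchings by allowing the prescribed edges to be arbitrary pairs of vertices. Write $K(Q_d)$ for the complete graph on $V(Q_d)$. A matching $M$ of $K(Q_d)$ *extends* to a cycle $C$ if $M\subseteq C$ and $C\setminus M\subseteq E(Q_d)$.

**Theorem 1** ([1]). *For $d\ge2$, each perfect matching of $K(Q_d)$ extends to a Hamilton cycle.*

Fink and Mütze treated arbitrary matchings.

**Theorem 2** ([2]). *For $d\ge 2$, each matching of $K(Q_d)$ extends to a cycle of length at least $2^{d-1}$, and each matching of $Q_d$ extends to a cycle of length at least $\frac23 2^d$.*

### 1.1. Our results

A *hole* of a matching is a vertex that it does not cover. The *parity* of a vertex $v$ is that of $|v|$. A *half-layer* in direction $l$ consists of the edges $\{v,v\triangle\{l\}\}$ for which $|v\setminus\{l\}|$ has a given parity. Consider the following two statements.

- **A($d$).** Every matching of $K(Q_d)$ extends to a cycle.
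- **B($d$).** Let $z$ be a hole of a matching $M$ of $K(Q_d)$. If another hole has the parity of $z$, or if $M$ contains no half-layer, then $M$ extends to a cycle avoiding $z$.

**Theorem 3.** *A($d$) holds for $2\le d\le4$. For every $d\ge2$, B($d$) implies A($d$).*

**Theorem 4.** *For $d\ge6$, B($d-1$) implies B($d$).*

Both theorems are proved here by hand, using only Theorem 1. To deduce Theorem 2 we need one finite statement that **we do not prove**.

**Fact 5** ([2, Section 4.3]). *B(5) holds.*

Fink and Mütze verify this with about 20 hours of computation. They assume that whenever $M$ contains a half-layer in direction $l$, some hole other than $z$ agrees with $z$ in coordinate $l$. This is equivalent to our hypothesis, because such a half-layer covers the vertices of the other parity on the side of $z$, and the vertices of the same parity on the opposite side.

### 1.2. Relation to earlier proofs

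Splitting the cube and replacing paths by edges is Fink's method [1]. Excluding a pair in one half by prescribing it in the other is due to Gregor, Novotný and Škrekovski [4]. From [2] we take the plan of avoiding a vertex, the contraction of a crossing edge, the parity argument in Case 2, and the first rule for choosing a direction. Lemma 8 is essentially Forcade's count [3].

The savings come from three changes:

- Lemma 9 treats both halves symmetrically and replaces the nested cases for pairing the ends of crossing edges.
- A rerouting through a neighbour of a hole handles the one configuration that Lemma 9 misses.
- The induction step needs neither maximal matchings nor estimates for large cuts.

### 1.3. Outline of this paper

Section 2 collects the tools. Theorems 3 and 4 are proved in Sections 3 and 4, and Theorem 2 is deduced in Section 5. Section 6 states what is left open.

## 2. Preliminaries

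### 2.1. Notation and definitions

Put $v^j=v\triangle\{j\}$, and let $v^M$ be the partner of a vertex $v$ covered by $M$. The *length* of an edge $uv$ is $|u\triangle v|$. An edge is a *cube edge* if it has length 1, and *long* otherwise.

A direction $j$ splits $Q_d$ into the *halves* $H_0=\{v:j\notin v\}$ and $H_1=\{v:j\in v\}$. An edge *crosses* $j$ if it meets both halves. The ends of the crossing edges of $M$ are its *ports*. We write $M[F]$ for the set of edges of $M$ inside a half $F$.

### 2.2. Splitting the cube

A *linkage* in a half $F$ is a family of disjoint paths in $F$ that contains $M[F]$, otherwise uses only cube edges, and has exactly the ports in $F$ as its ends.

**Lemma 6.** *Let $F,G$ be the halves, and let the number $m$ of crossing edges be positive and even.*

1. *A linkage in $F$, prolonged by the crossing edges, defines a pairing $P'$ of the ports in $G$. If $M[G]\cup P'$ extends to a cycle in $G$, then $M$ extends to a cycle that uses only vertices of that cycle and of the linkage.*
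2. *Let $P$ pair the ports in $F$. Deleting $P$ from a cycle in $F$ that extends $M[F]\cup P$ leaves a linkage. If $m\ge4$ and $st\in P$, then $s^Mt^M\notin P'$.*

*Proof.* For (1), replace each edge of $P'$ by its path. The first claim of (2) is immediate. For the second, a path of the linkage from $s$ to $t$ would form the whole cycle together with $st$, which is impossible for $|P|\ge2$. ∎

To make the number of crossing edges even, we *contract* an edge $uu^j\notin M$. Let $v=u^M$ if $u$ is covered, and $v=u$ otherwise. Define $w$ from $u^j$ in the same way. Obtain $N$ from $M$ by deleting the edges at $u$ and $u^j$ and adding $vw$.

The number of edges crossing $j$ changes by $\pm1$, and all cube edges of $M$ in direction $j$ survive. Suppose that $N$ extends to a cycle avoiding those of $u,u^j$ that $M$ covers. Then $M$ extends too: replace $vw$ by the path $v,u,u^j,w$, omitting repeated vertices.

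### 2.3. Properties of half-layers

The two half-layers in a given direction partition the vertices. We call the one that misses a vertex $f$ an *$f$-layer*. The $f$-layer in direction $l$ covers every neighbour of $f$ except $f^l$.

**Lemma 7.** *Consider a cube whose half-layers have $k\ge4$ edges.*

1. *If half-layers $L,L'$ have different directions, each edge of $L$ meets exactly one edge of $L'$. Hence $L\cup L'$ covers $3k$ vertices, and a matching contains at most $k$ of its edges.*
2. *Let $X$ be a matching with a hole $f$ and without half-layers. At most one pair of holes other than $f$ is* critical*, meaning that adding it to $X$ creates a half-layer. Any even set of at least four such holes can be paired without creating a half-layer.*

*Proof.* (1) Let $l'$ be the direction of $L'$. The parity of $|v\setminus\{l'\}|$ changes along each edge of $L$, so $L'$ covers exactly one of its ends.

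(2) Two critical pairs would complete two different $f$-layers. Then $X$ would contain $2k-2>k$ of their edges, contrary to (1).

A pair of equal parity belongs to no half-layer. Choose such pairs until four vertices remain. These split into two such pairs, unless exactly three of them have the same parity. In that case there are three choices for the mixed pair, and we take one that is not critical. ∎

### 2.4. Maximal matchings

**Lemma 8.** *Let a matching of $K(Q_d)$ have $e_1$ cube edges and $e_2$ long edges. If no two holes are adjacent, then $2^d\le3e_1+4e_2$.*

*Proof.* Each hole has $d$ covered neighbours. The ends of a long edge send at most $2d$ edges to holes. The ends of a cube edge $ab$ send at most $d$, since $a^i$ and $b^i$ are never both holes. So there are at most $e_1+2e_2$ holes, besides the $2e_1+2e_2$ covered vertices. ∎

## 3. Proof of Theorem 3

### 3.1. From B($d$) to A($d$)

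If $M$ has no holes, use Theorem 1. If two holes have the same parity, use B($d$).

Otherwise there are exactly two holes $x,y$, of opposite parity. Choose a neighbour $p\ne y$ of $x$, and replace $pp^M$ by $xp^M$. Now $p$ and $y$ are holes of the same parity, so B($d$) gives a cycle avoiding $p$. Replace its edge $xp^M$ by the path $x,p,p^M$.

### 3.2. Dimensions at most four

The case $d=2$ is immediate. Let $d\in\{3,4\}$ and assume A($d-1$). By adding cube edges we may assume that no two holes are adjacent.

If some direction is crossed a positive even number of times, Lemma 6 applies. So assume that every crossed direction is crossed an odd number of times. Both halves of such a direction contain an odd number of holes.

Take a crossed direction $j$ and a hole $x$, and contract $xx^j$. The number of crossing edges increases by one unless the edge of $M$ at $x^j$ crosses $j$, in which case that edge is long. Let $m$ be the new number, and let $F$ be the half containing $x^j$. By Lemma 6 and A($d-1$), it suffices to have $m\ge2$ and a linkage in $F-x^j$.

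Let $\ell$ be the total length of $M$. It equals the sum of the crossing numbers of all directions.

**The case $d=3$.** If $m\ge2$, then $F-x^j$ is a path with exactly two covered vertices, both of them ports, so a linkage exists. We get $m\ge2$ if some direction is crossed at least three times. Otherwise $\ell\le3$, and Lemma 8 forces $M$ to consist of three cube edges. Then every contraction gives $m=2$.

**The case $d=4$.** We claim that a linkage exists if $m\ge2$ and at most one matching edge lies inside $F$.

Identify $F$ with $Q_3$ and $x^j$ with $\emptyset$, and let $T$ be the set of covered vertices in $F$. The claim is clear for $|T|=2$. For $|T|\ge4$ it suffices to find two pairings of $T$ with no pair in common, each realized by disjoint paths in $Q_3-\emptyset$. One of them then avoids the inside edge and yields a linkage.

If $T$ misses an odd vertex, the six remaining vertices of $Q_3-\emptyset$ lie on a 6-cycle. We take alternate arcs between the vertices of $T$, in both possible ways. Otherwise $T$ contains all odd vertices and zero or two even ones, and by symmetry $12\notin T$. We then pair the vertices of $T$ consecutively along each of the paths
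$$1,\,12,\,2,\,23,\,3,\,13,\,123\qquad\text{and}\qquad 1,\,12,\,123,\,13,\,3,\,23,\,2 .$$
This proves the claim.

We are therefore done if $m\ge4$, or if $m\ge2$ and $M$ has at least three holes in $F$. Lemma 8 gives $\ell\ge16/3$, so some direction is crossed at least three times. If $M$ has at least four holes, one half of this direction contains at least three of them, and we choose $x$ in the other half.

It remains to treat two holes $x,y$, so that $|M|=7$. The crossed directions are the $n$ directions in which $x$ and $y$ differ. Suppose that no contraction gives $m\ge4$. Then every direction is crossed at most three times. Moreover, for each of the $s$ directions $j$ crossed exactly three times, both $x^j$ and $y^j$ are ends of long edges.

We have $7\le\ell=n+2s\le3n$. Hence $n\ge3$, and these $2s$ vertices are distinct. It follows that $\ell\ge7+s$, which forces $n=4$.

So $x$ and $y$ have the same parity, say even, and the $2s$ vertices are odd. Mark them and the six covered even vertices. An edge of $M$ with two marked ends is long. Therefore $\ell\ge6+2s>n+2s$, a contradiction. ∎

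## 4. Proof of Theorem 4

Let $d\ge6$ and assume B($d-1$), and hence A($d-1$). A half-layer of a half of $Q_d$ has $k=2^{d-3}\ge8$ edges.

### 4.1. Joining the two halves

Let $N$ be a matching with a positive even number $m$ of edges crossing $j$. Suppose that in each half at most one hole is declared *forbidden*.

A half is *risky* if it has a forbidden vertex $f$ and no other hole of the parity of $f$. An $f$-layer of a risky half is *open* if each of its edges belongs to $N$ or joins two ports. Its *deficiency* is the number of its edges outside $N$.

Let $P$ pair the ports in a half $F$. By A($d-1$) and B($d-1$), the matching $N[F]\cup P$ extends to a cycle in $F$ avoiding the forbidden vertex, provided that it contains no open layer.

**Lemma 9.** *Assume the following.*

- *(a) If some layer is open, then $m\ge6$.*
- *(b) No open layer has deficiency $0$, and at most one half has an open layer of deficiency $1$.*

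*Then $N$ extends to a cycle that avoids the forbidden vertices and crosses $j$ only along edges of $N$.*

*Proof.* If no layer is open, apply Lemma 6 with any pairing. So let $m\ge6$, and call the halves $F$ and $G$.

We build a pairing $P$ of the ports in $F$. From each open layer of $G$ we pick an edge $ab\notin N$ and put $a^Nb^N$ into $P$. The picked edges must be disjoint. If $F$ is risky, we must also never add a pair that is critical for the current matching $N[F]\cup P$.

Suppose that $G$ has exactly one open layer. If its deficiency is at least 2, there are two candidates, and at most one gives a critical pair by Lemma 7(2). If its deficiency is 1, then by (b) no pair of ports in $F$ is critical.

Suppose that $G$ has several open layers. By Lemma 7(1), none of their edges lies in $N$, since such an edge would meet an edge of another open layer at a vertex that is not a port. Hence $m\ge3k$. There are at most $d-1$ open layers, and each picked edge meets just one edge of each other layer. So every step has at least $k-(d-2)\ge2$ candidates, one of which is not critical.

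In all cases at least four ports of $F$ remain unpaired, as $m\ge6$ and $3k-2(d-1)\ge4$. Complete $P$ by Lemma 7(2) if $F$ is risky, and arbitrarily otherwise. Then $N[F]\cup P$ extends in $F$.

By Lemma 6(2), the resulting pairing $P'$ contains none of the picked edges. So $N[G]\cup P'$ contains no open layer and extends in $G$. Lemma 6(1) finishes the proof. ∎

### 4.2. Choosing the direction

Let $M$ and $z$ satisfy the hypothesis of B($d$). By symmetry $z=\emptyset$.

We may assume that some direction is crossed at least twice. Otherwise $|M|\le d$, and we can add two parallel cube edges that miss $z$ and all covered vertices. The enlarged matching is too small to contain a half-layer.

Let $r_i$ be the number of cube edges of $M$ in direction $i$. Choose $j$ by the first applicable rule.

1. If, for some $i\ne j$, the $z$-layer in direction $j$ of the half $\{v:i\notin v\}$ has at least $k-1$ edges in $M$, choose such a $j$.
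2. Among the directions crossed at least twice, choose one that maximizes $r_j$.

This choice has the following property:

$$\text{every $z$-layer of $H_0$ has at least two edges outside $M$.}\tag{$*$}$$

Under rule 2, this holds because rule 1 did not apply. Under rule 1, suppose that it fails for the layer in direction $l$. At least $2^{d-4}\ge4$ odd vertices $v$ contain none of $i,j,l$. For each of them, one of $vv^j$ and $vv^l$ is missing from $M$. But the two layers together miss at most two edges.

Below, $N$ is either $M$ or arises from $M$ by one contraction that makes the number $m$ of crossing edges even. Thus $m\ge2$ and $m\ge r_j$.

Condition (a) of Lemma 9 always holds. Indeed, if $m\le4$, then rule 2 was used and every $r_i$ is at most 4. An open layer would then have at most five edges in $N$, and hence deficiency at least 3. This needs six ports in its half.

### 4.3. The three cases

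In $H_0$ we always forbid $z$. After contracting $uu^j$ with $u\in H_0$, we write $p=u^j$, and we forbid $p$ in $H_1$ if $M$ covers it.

**Case 1: an even number of edges of $M$ cross $j$.** Take $N=M$ and forbid nothing in $H_1$. Condition (b) follows from $(*)$, so Lemma 9 applies.

In the other two cases, $M$ covers an odd number of vertices in each half. So $H_1$ contains a hole, and $H_0$ contains an even number of holes besides $z$.

**Case 2: an odd number of edges cross $j$, and $z$ is the only hole in $H_0$.** We contract $uu^j$ for an odd vertex $u\in H_0$.

The cycle from Lemma 9 will then avoid $u$ automatically. Its edges outside $N$ within $H_0$ form paths that pair up the vertices of $H_0\setminus\{z,u\}$. Half of these vertices are even. Each path is a single edge with ends of opposite parity, except possibly one path through $u$, which would have two even ends. Counting parities excludes that path.

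It remains to choose $u$ so that (b) holds. Let $L$ be a half-layer of $H_1$ with the most edges in $M$.

*Suppose that $|L\cap M|\le k-2$.* There is an odd $u\in H_0$ with $uu^j\notin M$. Otherwise $M$ would contain a half-layer of $Q_d$ covering all even vertices of $H_1$, and $z$ would be the only even hole, contrary to the hypothesis of B($d$). Every $z$-layer of $H_0$ and every half-layer of $H_1$ has two edges outside $M$. The contraction adds only one edge, so (b) holds.

*Suppose that $|L\cap M|\ge k-1$.* Let $l$ be the direction of $L$. Let $p$ be the even end of an edge of $L\cap M$, and put $u=p^j$. The new edge of $N$ ends at $p^l\in H_1$. So by $(*)$, open layers of $H_0$ have deficiency at least 2.

We check that $N$ contains no $p$-layer of $H_1$. In directions other than $l$, this follows from Lemma 7(1), as $N$ retains at least $k-2$ edges of $L$. The $p$-layer $L'$ in direction $l$ misses $p^l$, so it does not contain the new edge. Also $L'\not\subseteq M$, since otherwise $L\subseteq M$ as well and $H_1$ would have no hole. Hence (b) holds.

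**Case 3: an odd number of edges cross $j$, and $H_0$ has at least two holes besides $z$.** We contract $uu^j$ for one of these holes $u$.

By Lemma 7(1), at most one $z$-layer of $H_0$ has $k-2$ or more edges in $M$. If this layer covers a hole, choose $u$ different from that hole, so that the layer is not open. If it covers no hole, the new edge, which ends at $u$, does not belong to it. Every other $z$-layer has at least three edges outside $M$. So all open layers of $H_0$ have deficiency at least 2.

The contraction adds no edge inside $H_1$. Thus Lemma 9 applies unless $H_1$ is risky and $M$ contains a $p$-layer $L$ of $H_1$, say in direction $l$.

In this last situation we undo the contraction and enter $H_1$ at a neighbour of $p$. Since $H_1$ is risky, it contains a hole $y$ of parity opposite to $p$. Since $r_l\ge k$, both rules give $r_j\ge k-1\ge7$.

Choose a pairing $P$ of $u$ and the ports of $M$ in $H_0$, as follows. If $p^l$ is a port, first pair $u$ with $(p^l)^M$. By $(*)$, this creates no half-layer. Pair the remaining vertices by Lemma 7(2). Then B($d-1$) extends $M[H_0]\cup P$ to a cycle in $H_0$ avoiding $z$.

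Delete $P$ from this cycle and prolong the resulting paths by the crossing edges. One path $R$ runs from $u$ to a port $t\in H_1$. The other paths pair up the remaining ports of $H_1$. Let $X$ consist of these pairs together with $M[H_1]$.

The first edge $uc$ of $R$ is a cube edge of $H_0$, so $q=c^j$ is a neighbour of $p$ in $H_1$. We have $q\ne t$. Indeed, $L$ covers every neighbour of $p$ in $H_1$ except $p^l$, and none of the vertices it covers is a port. Moreover $t\ne p^l$ by the choice of $P$, exactly as in Lemma 6(2).

Delete $u$ from $R$ and append the edge $cq$. This gives a path $R'$ from $t$ to $q$.

- If $X$ does not cover $q$, extend $X\cup\{tq\}$ in $H_1$ by A($d-1$), and replace $tq$ by $R'$.
- If $qq'\in X$, replace this edge by $tq'$. Now $q$ and $y$ are holes of the same parity, so B($d-1$) gives a cycle in $H_1$ avoiding $q$. Replace its edge $tq'$ by $R'$ followed by $qq'$.

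Finally, replace the pairs of ports in $X$ by their paths. The result is a cycle that extends $M$ and avoids $z$. ∎

## 5. Deduction of Theorem 2

Fact 5 and Theorem 4 give B($d$) for all $d\ge5$. Theorem 3 then gives A($d$) for all $d\ge2$.

Add cube edges to the given matching until no two holes are adjacent, and call the result $M'$. By A($d$), it extends to a cycle. This cycle has length at least $2|M'|$ and also extends the given matching.

Lemma 8 gives $|M'|\ge2^d/4$ in general. If the given matching consists of cube edges, then $e_2=0$ and $|M'|\ge2^d/3$. These are the two claimed bounds. ∎

## 6. Open questions

The remaining task is to remove Fact 5. The induction cannot simply start one dimension earlier, because B(4) is false [2, 4].

The deduction of A($d$) uses B($d$) only when another hole has the parity of $z$, and half-layers cause no obstruction in that case. Can this case be proved by an induction of its own? A positive answer would give a proof of Theorem 2 without any computation. Our induction does not achieve this, since splitting the cube may separate $z$ from all other holes of its parity.
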